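\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\rd}{\bR^d}
\newcommand{\rdd}{\bR^{2d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Ran}{Ran}
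\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spn}{span}

\begin{document}

\begin{abstract}
We determine all the metaplectic Wigner distributions $W_\cA$ for which $\norm{W_\cA(f,g)}_{L^{p,q}_m}$ is an equivalent quasi-norm on a modulation space. The symplectic matrix, the exponents in $(0,\infty]$, the non-zero Schwartz window and the polynomially moderate weights are arbitrary. The sufficient conditions of Cordero and Giacchi turn out to be necessary, apart from explicit families in which one exponent equals $2$. In particular, $M^{2,q}$ is characterized by some distributions that are not shift-invertible.

The classification follows from a stronger result. For every $\cA$ we find the exact range of exponents of each of the two inequalities in the equivalence, allowing a different exponent in each variable on both sides. We also treat Wiener amalgam spaces, metaplectic Gabor frames, and metaplectic operators between different modulation spaces.
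\end{abstract}

\title[Sharp estimates for metaplectic Wigner distributions]{Sharp Estimates for Metaplectic Wigner Distributions and the Characterization of Time-Frequency Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B35, 42C15, 46E30}
\keywords{Modulation spaces, Wiener amalgam spaces, metaplectic Wigner distributions, shift-invertibility, mixed norms, Gabor frames}
\maketitle

\section{Introduction}

Modulation spaces go back to Feichtinger \cite{F}, and to Galperin and Samarah \cite{GaS} for exponents smaller than one. They are usually defined through the \emph{short-time Fourier transform} (STFT)
\[
V_gf(x,\xi)=\int_{\rd}f(y)\overline{g(y-x)}e^{-2\pi i\xi\cdot y}dy,
\]
by requiring that $V_gf$ lie in a weighted mixed norm space $L^{p,q}_m(\rdd)$.

The STFT belongs to a large family introduced by Cordero and Rodino \cite{CR1}. Each metaplectic operator $\hat\cA$ on $L^2(\rdd)$ defines a \emph{metaplectic Wigner distribution}
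\[
W_\cA(f,g)=\hat\cA(f\otimes\bar g).
\]
A central question of the theory, see the survey \cite{CCGR}, is which of them can replace the STFT, in the sense that
\begin{equation}\label{question}
\norm{W_\cA(f,g)}_{L^{p,q}_m}\asymp\norm{f}_{M^{p,q}_m}
\end{equation}
for a fixed window $g\in\cS(\rd)\setminus\{0\}$.

Write the symplectic matrix of $\hat\cA$ in $d\times d$ blocks, $\cA=(A_{ij})_{i,j=1}^4$. A time-frequency shift of $f$ by $z$ translates $|W_\cA(f,g)|$ by $E_\cA z$, where
\[
E_\cA=\begin{pmatrix}A_{11}&A_{13}\\A_{21}&A_{23}\end{pmatrix},
\]
and $W_\cA$ is called \emph{shift-invertible} if $E_\cA$ is invertible \cite{CR2}. Cordero and Giacchi showed that such distributions are rescaled STFTs, up to chirps. They deduced \eqref{question} for $0<p,q\le\infty$ under three assumptions \cite[Theorem 7.1]{CG}: $W_\cA$ is shift-invertible, $m\asymp m\circ E_\cA$, and $A_{21}=0$ if $p\ne q$. The Banach case had been treated in \cite{CG0}.

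Less is known in the converse direction. Giacchi \cite[Theorem 1.6]{Gi} proved that shift-invertibility is necessary when $m=1$ and $p=q\neq2$. F\"uhr and Shafkulovska \cite{FS} proved that, for $p\ne q$ in $[1,\infty]$, a metaplectic operator preserves $M^{p,q}$ only if its matrix is block upper triangular. This accounts for the condition $A_{21}=0$ in the unweighted Banach case with $E_\cA$ symplectic. Recently, Gr\"ochenig, Nicola and Shafkulovska \cite{GNS} showed that Lieb-type inequalities also force shift-invertibility.

In this paper we answer the question in full. The following is a special case of Theorem \ref{thmClass}.

\medskip\noindent
\emph{The equivalence \eqref{question} holds if and only if $m\asymp m\circ E_\cA$ and one of these conditions is satisfied:\\
(a) $W_\cA$ is shift-invertible, and either $p=q$ or $A_{21}=0$;\\
(b) $p=q=2$;\\
(c) $p=2$, $A_{21}=0$, $A_{23}$ is invertible and $\rank(A_{22}\ A_{24})=d$.}
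\medskip

Hence the three assumptions of \cite{CG} are necessary whenever $p\ne2$, including the case $q=2$. For $p=2$ they are not: in case (c) the rank of $E_\cA$ can be as small as $d$.

Our main result, Theorem \ref{thmMain}, also describes what remains true when \eqref{question} fails. For $\bp,\br\in(0,\infty]^{2d}$, that is, with one exponent for each variable, and for $\mu=m\circ E_\cA$, consider the inequalities
\begin{align}
\norm{W_\cA(f,g)}_{L^{\bp}_m}&\lesssim\norm{f}_{M^{\br}_\mu},\label{upper}\\
\norm{f}_{M^{\br}_\mu}&\lesssim\norm{W_\cA(f,g)}_{L^{\bp}_m}.\label{lower}
\end{align}
We attach to every $\cA$ an explicit finite list of affine expressions in the reciprocals of the exponents (Definition \ref{defDelta}) and prove:

\medskip\noindent
\emph{The inequality \eqref{upper} holds if and only if all these expressions are non-negative, and \eqref{lower} holds if and only if they are all non-positive.}
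\medskip

As a by-product we find all the exponents for which a metaplectic operator maps $M^{r,s}$ to $M^{p,q}$, extending \cite{FS}. We also obtain the necessary and sufficient versions of the results on Wiener amalgam spaces and metaplectic Gabor frames in \cite[Theorems 7.2 and 7.3]{CG}.

The proof starts from the observation that a time-frequency shift along $\ker E_\cA$ only modulates $W_\cA(f,g)$. On a suitable lattice, the Gabor expansion of $f$ thus turns into a Fourier series in some of the indices, and \eqref{upper}, \eqref{lower} become Hausdorff--Young inequalities between mixed norms taken in two different orders. This picture is suggested by the description of $W_\cA$ as a partial STFT, due to Gr\"ochenig and Shafkulovska (see \cite{GrS} and \cite[Section 2]{GNS}), although we do not use that description. Combining the inequalities of Minkowski and Hausdorff--Young is classical \cite{BP}; see \cite{Ch,GrSi} for permuted mixed norms. The point here is to find the exact range for every permutation.

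\medskip
{\bf Outline.} Section \ref{sec:prel} fixes the notation. In Section \ref{sec:disc} we discretize $\norm{W_\cA(f,g)}_{L^\bp_m}$ for arbitrary $\cA$. Section \ref{sec:model} solves the resulting problem on Fourier series. Section \ref{sec:frames} deals with metaplectic Gabor frames, and Section \ref{sec:main} contains the main theorems. The Appendix provides the dual windows used in Section \ref{sec:disc} and enlarges the class of admissible windows.

\section{Preliminaries}\label{sec:prel}

\textbf{Notation.} We put $\la t\ra=1+|t|$ and $\bT=\bR/\bZ$. For a non-zero $t\in\rdd$, we denote by $\alpha(t)$ the index of its \emph{first} non-zero coordinate and by $\omega(t)$ the index of its \emph{last} one. The Gaussian $\varphi(y)=2^{d/4}e^{-\pi|y|^2}$ is fixed throughout. In any dimension, and for $z=(x,\xi)$,
\[
\pi(z)f(y)=e^{2\pi i\xi\cdot y}f(y-x),\qquad\rho(z)=e^{-\pi ix\cdot\xi}\pi(z).
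\]
Lattices have full rank. Implicit constants may depend on the matrices, lattices, windows, exponents and weights.

\subsection{Weighted mixed norm spaces}
A \emph{weight} is a continuous function $m:\rdd\to(0,\infty)$ such that $m(t+y)\lesssim\la y\ra^{\kappa}m(t)$ for some $\kappa\ge0$. This is the class suited to Schwartz windows and tempered distributions.

For $\bp=(p_1,\dots,p_{2d})\in(0,\infty]^{2d}$, the quasi-norm $\norm{G}_{L^\bp_m}$ is obtained from $|G|m$ by taking the $L^{p_1}$ norm in $t_1$, then the $L^{p_2}$ norm in $t_2$, and so on. We call $t_1$ the innermost variable. The space $\ell^\bp(\bZ^{2d})$ is defined in the same way. If the first $d$ exponents equal $p$ and the last $d$ equal $q$, we get $L^{p,q}_m$.

Let $\theta=\min\{1,p_1,\dots,p_{2d}\}$. Then $\norm{G}^\theta_{L^\bp_m}$ is the norm of $|G|^\theta$ in the Banach space $L^{\bp/\theta}_{m^\theta}$. Consequently,
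\begin{equation}\label{triangle}
\Big\lVert\sum_a|G_a(\cdot-y_a)|\Big\rVert^\theta_{L^\bp_m}\lesssim\sum_a\la y_a\ra^{\kappa\theta}\norm{G_a}_{L^\bp_m}^\theta .
\end{equation}

We call $G$ a \emph{tempered function} if $\la\cdot\ra^{-N}G\in L^1$ for some $N$. If a tempered distribution is not given by a tempered function, we set its $L^\bp_m$ quasi-norm equal to $\infty$. For $\theta=1$ this is the usual convention, by H\"older's inequality.

\subsection{Modulation spaces and Gabor systems}
For $\br\in(0,\infty]^{2d}$ and a weight $\mu$, the space $M^\br_\mu(\rd)$ consists of the $f\in\cS'(\rd)$ with
\[
\norm{f}_{M^\br_\mu}:=\norm{V_\varphi f}_{L^\br_\mu}<\infty .
\]
We refer to \cite{Gbook} for the background. The next lemma is standard, and its proof is recalled in the Appendix.

\begin{lemma}\label{lemDual}
Let $\Lambda\subset\rdd$ be a lattice.\\
(i) For all small $\varepsilon>0$ there is $\gamma\in\cS(\rd)$ such that, for $f\in\cS'(\rd)$,
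\[
f=\sum_{\lambda\in\varepsilon\Lambda}\la f,\pi(\lambda)\varphi\ra\pi(\lambda)\gamma=\sum_{\lambda\in\varepsilon\Lambda}\la f,\pi(\lambda)\gamma\ra\pi(\lambda)\varphi .
\]
(ii) For all large $\varepsilon$ there is $\gamma\in\cS(\rd)$ with $\la\pi(\lambda)\varphi,\pi(\lambda')\gamma\ra=\delta_{\lambda,\lambda'}$ for $\lambda,\lambda'\in\varepsilon\Lambda$.
\end{lemma}

\subsection{Metaplectic Wigner distributions}
Let $\cA=(A_{ij})\in Sp(2d,\bR)$ be a $4d\times4d$ symplectic matrix. The operator $\hat\cA$ is unitary on $L^2(\rdd)$, is an automorphism of $\cS$ and $\cS'$, and satisfies $\hat\cA\rho(\zeta)=\rho(\cA\zeta)\hat\cA$ for $\zeta\in\bR^{4d}$. Constant phase factors play no role. As in \cite{CG}, but dropping the subscript $\cA$, we use $E=E_\cA$ and
\[
F=\begin{pmatrix}A_{31}&A_{33}\\A_{41}&A_{43}\end{pmatrix},\quad
\cE=\begin{pmatrix}A_{12}&A_{14}\\A_{22}&A_{24}\end{pmatrix},\quad
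\cF=\begin{pmatrix}A_{32}&A_{34}\\A_{42}&A_{44}\end{pmatrix}.
\]
For $z=(x,\xi)$, the intertwining relation gives
\begin{align}
W_\cA(\rho(z)f,g)&=\rho(Ez,Fz)W_\cA(f,g),\label{cov1}\\
W_\cA(f,\rho(x,-\xi)g)&=\rho(\cE z,\cF z)W_\cA(f,g).\label{cov2}
\end{align}
For $f\in\cS'(\rd)$ and $g,\gamma\in\cS(\rd)$ we have Moyal's identity
\begin{equation}\label{moyal}
\la W_\cA(f,g),W_\cA(\gamma,g)\ra=\norm{g}_2^2\,\la f,\gamma\ra .
\end{equation}
The STFT is a metaplectic Wigner distribution with $E=I$.

\begin{lemma}\label{lemPerp}
The matrix $F$ is injective on $\ker E$, and $F(\ker E)=(\Ran\cE)^\perp$.
\end{lemma}
\begin{proof}
The map $z\mapsto(Ez,Fz)=\cA(x,0,\xi,0)$ is injective. Since $\cA$ is symplectic, its range is the symplectic complement of the range of $z\mapsto(\cE z,\cF z)=\cA(0,x,0,\xi)$. A vector $(0,\eta)$, $\eta\in\rdd$, lies in this complement exactly when $\eta\perp\Ran\cE$.
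\end{proof}

\section{Adapted Gabor systems}\label{sec:disc}

In this section $\cA\in Sp(2d,\bR)$, $g\in\cS(\rd)\setminus\{0\}$, the exponents $\bp,\br$ and the weights $m,\mu$ are arbitrary. For $z\in\rdd\setminus\{0\}$ set
\[
h(z)=\begin{cases}\omega(Ez)&\text{if }Ez\ne0,\\-\alpha(Fz)&\text{if }Ez=0.\end{cases}
\]

\begin{definition}
A basis $b_1,\dots,b_{2d}$ of $\rdd$ is \textbf{adapted} to $\cA$ if $\omega(b_j)=j$ for all $j$ and the numbers $h(b_j)$ are distinct.
\end{definition}

\begin{lemma}\label{lemBasis}
Adapted bases exist. If $(b_j)$ is adapted and $z=\sum_j\zeta_jb_j\ne0$, then
\begin{equation}\label{maxrule}
\omega(z)=\max\{j:\zeta_j\ne0\},\qquad h(z)=\max\{h(b_j):\zeta_j\ne0\}.
\end{equation}
\end{lemma}
\begin{proof}
Label the entries of the vector
\[
((Fz)_{2d},\dots,(Fz)_1,(Ez)_1,\dots,(Ez)_{2d})
\]
by $-2d,\dots,-1,1,\dots,2d$. Then $h(z)$ is the label of its last non-zero entry, and \eqref{maxrule} follows. For the existence, let $b_j$ minimize $h$ on $\{z:\omega(z)=j\}$. If $h(b_i)=h(b_j)$ for some $i<j$, subtracting a multiple of $b_i$ from $b_j$ would lower $h(b_j)$, which is impossible.
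\end{proof}

Fix an adapted basis and put
\[
\cI=\{j:Eb_j\ne0\},\quad\cN=\{j:Eb_j=0\},\quad\sigma(j)=|h(b_j)|,\quad\beta_j=p_{\sigma(j)}.
\]
The map $\sigma$ is injective on $\cI$ and on $\cN$. We define a second total order on $\{1,\dots,2d\}$: we write $i\prec j$ if $\sigma(i)<\sigma(j)$, or if $\sigma(i)=\sigma(j)$, $i\in\cI$ and $j\in\cN$. None of these data changes if the basis is multiplied by $\varepsilon>0$.

For $(k,n)\in\bZ^\cI\times\bZ^\cN=\bZ^{2d}$ and $t\in\rdd$ let
\begin{gather*}
\lambda_{k,n}=\sum_{i\in\cI}k_ib_i+\sum_{j\in\cN}n_jb_j,\qquad\rho_{k,n}=\rho(\lambda_{0,n})\rho(\lambda_{k,0}),\\
\tau_k=E\lambda_{k,0}=E\lambda_{k,n},\qquad Ut=(Fb_j\cdot t)_{j\in\cN}.
\end{gather*}
The vectors $Eb_i$, $i\in\cI$, are linearly independent. Hence $|\tau_k|\asymp|k|$, and $(b_j)_{j\in\cN}$ is a basis of $\ker E$. By Lemma \ref{lemPerp}, $U:\rdd\to\bR^\cN$ is onto and
\[
Z:=\ker U=\Ran\cE .
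\]
For $\gamma\in\cS(\rd)$, formula \eqref{cov1} yields
\begin{equation}\label{atoms}
W_\cA(\rho_{k,n}\gamma,g)(t)=e^{2\pi in\cdot Ut}\Psi_k(t),\qquad|\Psi_k(t)|=|\Psi_0(t-\tau_k)|,
\end{equation}
where $\Psi_k=W_\cA(\rho_{k,0}\gamma,g)\in\cS(\rdd)$.

This suggests considering functions $P(k,u)$ on $\bZ^\cI\times\bT^\cN$. Their $j$-th variable is $k_j$ if $j\in\cI$ and $u_j$ if $j\in\cN$. Let $\norm{P}_Y$ be the mixed quasi-norm in which the $j$-th variable has exponent $\beta_j$ and the variables are integrated in the order $\prec$, the smallest being innermost. Put $\norm{P}_{Y_m}=\norm{m(\tau_k)P(k,u)}_Y$.

For a sequence $c$ on $\bZ^{2d}$ of polynomial growth, let
\[
\check c(k,u)=\sum_{n\in\bZ^\cN}c(k,n)e^{2\pi in\cdot u}.
\]
In line with our convention, the quasi-norms of $\check c$ are infinite unless the distributions $\check c(k,\cdot)$ belong to $L^1(\bT^\cN)$, with norms growing at most polynomially in $k$. If $\cN=\emptyset$, then $\check c=c$.

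Fix a cube $Q=[-R,R]^{2d}$ with $R\ge1$ and $2R|(Fb_j)_{\sigma(j)}|\ge1$ for all $j\in\cN$.

\begin{lemma}\label{lemT}
For a Borel function $P\ge0$ on $\bZ^\cI\times\bT^\cN$, let
\[
\cT P(t)=\sum_k\mathbf 1_Q(t-\tau_k)P(k,Ut).
\]
Then $\norm{\cT P}_{L^\bp_m}\asymp\norm{P}_{Y_m}$.
\end{lemma}
\begin{proof}
Since $m\asymp m(\tau_k)$ on $\tau_k+Q$, we may assume $m=1$. For $1\le l\le2d+1$, let $P_l$ be the function obtained from $P$ by taking the norms in the variables with $\sigma(j)<l$, in the order $\prec$. Define
\[
\Phi_l(t_l,\dots,t_{2d})=\sum_{(k_i)_{\sigma(i)\ge l}}P_l(k,Ut)\prod_{\nu\ge l}\mathbf 1_{[-R,R]}\big(t_\nu-(\tau_k)_\nu\big).
\]
This makes sense because $(\tau_k)_\nu$ involves only the $k_i$ with $\sigma(i)\ge\nu$, while $(Ut)_j$ involves only the $t_\nu$ with $\nu\ge\sigma(j)$. We have $\Phi_1=\cT P$ and $\Phi_{2d+1}=\norm{P}_Y$. So it suffices to prove, with uniform constants, that
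\begin{equation}\label{step}
\norm{\Phi_l(\cdot,t_{l+1},\dots,t_{2d})}_{L^{p_l}(\bR)}\asymp\Phi_{l+1}(t_{l+1},\dots,t_{2d}).
\end{equation}

Fix $t_{l+1},\dots,t_{2d}$. Since $(Eb_i)_{\sigma(i)}\ne0$, the factors with $\nu>l$ impose a triangular system of conditions on $(k_i)_{\sigma(i)>l}$, with a bounded number of solutions. All terms are non-negative, so we may treat one solution at a time.

The factor with $\nu=l$ confines $t_l$ to an interval of length $2R$. If $l=\sigma(i)$ for some $i\in\cI$, there is one interval for each $k_i\in\bZ$, and these intervals have bounded overlap. This produces the $\ell^{p_l}$ norm in $k_i$. Otherwise there is a single interval.

On each interval the $(Ut)_j$ with $\sigma(j)>l$ are constant. If $l=\sigma(j)$ for some $j\in\cN$, then $(Ut)_j$ runs at constant speed through an interval of fixed length at least $1$. This produces the $L^{p_l}(\bT)$ norm in $u_j$. Otherwise the corresponding term is constant on the interval. In all cases $P_l$ is replaced by $P_{l+1}$, up to constants, and \eqref{step} follows.
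\end{proof}

For exponents smaller than one, averaging is not bounded on $L^\bp_m$, and $W_\cA(f,g)$ may be rough. It can nevertheless be averaged along $Z$. The proof adapts the usual argument for Peetre maximal functions, in the form given by Rychkov \cite{Ry}.

\begin{lemma}\label{lemMax}
Let $f\in\cS'(\rd)$ be such that $G=W_\cA(f,g)$ is a tempered function, and set
\[
G_N(t)=\int_Z|G(t-y)|\la y\ra^{-N}dy .
\]
If $N>\kappa+2d/\theta$, then $\norm{G_N}_{L^\bp_m}\lesssim\norm{G}_{L^\bp_m}$, with a constant independent of $f$.
\end{lemma}
\begin{proof}
The inversion formula $\norm{g}_2^2\,g=\int\la g,\rho(z)g\ra\rho(z)g\,dz$ holds in $\cS(\rd)$. With \eqref{cov2} it gives
\[
G=\int_{\rdd}a(z)\rho(\cE z,\cF z)G\,dz
\]
for some $a\in\cS(\rdd)$ depending only on $g$. The integral converges absolutely in a polynomially weighted $L^1$ space. Taking absolute values and integrating first over $\ker\cE$, we find that for every $N\ge0$
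\begin{equation}\label{submean}
|G|\le C_NG_N\quad\text{a.e.},
\end{equation}
with $C_N$ independent of $f$. Since $G_N(t-y)\le\la y\ra^NG_N(t)$ for $y\in Z$, for almost every $t$ we have
\begin{equation}\label{peetre}
|G(t-y)|\la y\ra^{-N}\le C_NG_N(t)\quad\text{for a.e. }y\in Z.
\end{equation}
Let $H_N(t)=\int_Z|G(t-y)|^\theta\la y\ra^{-N\theta}dy$. By \eqref{peetre}, $G_N\le(C_NG_N)^{1-\theta}H_N$, whence
\begin{equation}\label{absorb}
G_N^\theta\le C_N^{1-\theta}H_N
\end{equation}
almost everywhere on the set where $G_N$ is finite.

We now remove this restriction. As $G$ is tempered, $G_{N'}$ is finite almost everywhere for some $N'\ge N$. Using \eqref{submean} and \eqref{absorb} for $N'$, we get $|G|^\theta\le C'H_{N'}\le C'H_N$, where $C'$ may depend on $f$. As in \eqref{peetre}, this implies $|G(t-y)|^\theta\la y\ra^{-N\theta}\le C'H_N(t)$. Therefore $G_N\le(C'H_N)^{(1-\theta)/\theta}H_N$ a.e. So $G_N$ is finite at almost every point where $H_N$ is, and \eqref{absorb} holds almost everywhere.

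Finally, Minkowski's integral inequality in $L^{\bp/\theta}_{m^\theta}$ gives
\[
\norm{G_N}^\theta_{L^\bp_m}\lesssim\norm{G}^\theta_{L^\bp_m}\int_Z\la y\ra^{(\kappa-N)\theta}dy .\qedhere
\]
\end{proof}

For $\gamma\in\cS(\rd)$, consider the coefficient and synthesis operators
\[
C_\gamma f=(\la f,\rho_{k,n}\gamma\ra)_{k,n},\qquad D_\gamma c=\sum_{k,n}c(k,n)\rho_{k,n}\gamma .
\]
They act between $\cS'(\rd)$ and the sequences of polynomial growth. We write $\norm{c}_{\ell^\br_\mu}=\norm{\mu(\lambda_{k,n})c(k,n)}_{\ell^\br}$, where the variables are summed in their \emph{natural} order $1,\dots,2d$.

\begin{proposition}\label{propCD}
For $f\in\cS'(\rd)$ and $c$ of polynomial growth,
\begin{align}
\norm{W_\cA(D_\gamma c,g)}_{L^\bp_m}&\lesssim\norm{\check c}_{Y_m},&\norm{(C_\gamma f)^\vee}_{Y_m}&\lesssim\norm{W_\cA(f,g)}_{L^\bp_m},\label{CD1}\\
\norm{D_\gamma c}_{M^\br_\mu}&\lesssim\norm{c}_{\ell^\br_\mu},&\norm{C_\gamma f}_{\ell^\br_\mu}&\lesssim\norm{f}_{M^\br_\mu}.\label{CD2}
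\end{align}
\end{proposition}
\begin{proof}
We may assume that the right-hand sides are finite. Fix $N>\kappa+2d/\theta$.

\emph{Synthesis.} By \eqref{atoms},
\[
W_\cA(D_\gamma c,g)(t)=\sum_k\check c(k,Ut)\Psi_k(t).
\]
Indeed, the series on the right converges absolutely in a polynomially weighted $L^1$ space. After pairing with a test function, the summation over $n$ is Parseval's formula, because the push-forward of a Schwartz function to $\bT^\cN$ under $U$ is smooth. Now
\[
|\Psi_k(t)|\lesssim\sum_{a\in\bZ^{2d}}\la a\ra^{-N}\mathbf 1_Q(t-a-\tau_k).
\]
Setting $P_a(k,u)=|\check c(k,u+Ua)|$, we obtain
\[
|W_\cA(D_\gamma c,g)(t)|\lesssim\sum_{a\in\bZ^{2d}}\la a\ra^{-N}\cT P_a(t-a).
\]
Since $\norm{P_a}_{Y_m}=\norm{\check c}_{Y_m}$, the first estimate follows from \eqref{triangle} and Lemma \ref{lemT}.

\emph{Analysis.} Let $G=W_\cA(f,g)$, and let $U^+:\bR^\cN\to Z^\perp$ be the inverse of $U|_{Z^\perp}$. By \eqref{moyal} and \eqref{atoms},
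\[
\norm{g}_2^2\,\la f,\rho_{k,n}\gamma\ra=\int_{\rdd}G(t)\overline{\Psi_k(t)}e^{-2\pi in\cdot Ut}dt .
\]
Hence $P=(C_\gamma f)^\vee$ is given, for a constant $C$, by
\[
P(k,u)=C\sum_{a\in\bZ^\cN}\int_Z(G\overline{\Psi_k})(U^+u+U^+a-y)\,dy .
\]
In particular, $\norm{P(k,\cdot)}_1\lesssim\norm{G\Psi_k}_1$ grows at most polynomially. When $u=Ut$ we may replace $U^+u$ by $t$, since the difference lies in $Z$. For $t\in\tau_k+Q$ and $y\in Z$ we have $|\Psi_k(t+U^+a-y)|\lesssim\la a\ra^{-N}\la y\ra^{-N}$, because $U^+a\perp y$. The cubes $\tau_k+Q$ have bounded overlap, so
\[
\cT|P|(t)\lesssim\sum_{a\in\bZ^\cN}\la a\ra^{-N}G_N(t+U^+a)\quad\text{a.e.}
\]
The second estimate follows from \eqref{triangle} and Lemmas \ref{lemT} and \ref{lemMax}.

Finally, for the STFT we have $h=\omega$. So the same basis is adapted to it, with $\cN=\emptyset$ and $\sigma(j)=j$. Since $\rho_{k,n}$ differs from $\rho(\lambda_{k,n})$ by a unimodular factor, \eqref{CD2} is a special case of \eqref{CD1}.
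\end{proof}

We can now say what $W_\cA$ measures, with no assumption on $\cA$.

\begin{theorem}\label{thmDisc}
Replace the adapted basis $(b_j)$ by $(\varepsilon b_j)$.\\
(i) If $\varepsilon$ is small enough, then for all $f\in\cS'(\rd)$
\[
\norm{W_\cA(f,g)}_{L^\bp_m}\asymp\norm{(C_\varphi f)^\vee}_{Y_m},\qquad\norm{f}_{M^\br_\mu}\asymp\norm{C_\varphi f}_{\ell^\br_\mu}.
\]
In particular, all windows $g\in\cS(\rd)\setminus\{0\}$ give equivalent quasi-norms.\\
(ii) If $\varepsilon$ is large enough, then for all finitely supported $c$
\[
\norm{W_\cA(D_\varphi c,g)}_{L^\bp_m}\asymp\norm{\check c}_{Y_m},\qquad\norm{D_\varphi c}_{M^\br_\mu}\asymp\norm{c}_{\ell^\br_\mu}.
\]
\end{theorem}
\begin{proof}
Lemma \ref{lemDual} provides $\gamma\in\cS(\rd)$ with $D_\gamma C_\varphi f=f$ in case (i), and with $C_\gamma D_\varphi c=c$ in case (ii). Apply Proposition \ref{propCD} to $\varphi$ and to $\gamma$.
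\end{proof}

\section{Fourier series and permuted mixed norms}\label{sec:model}

We now compare $\norm{\check c}_Y$ with $\norm{c}_{\ell^\br}$. In this section the partition $\{1,\dots,2d\}=\cI\cup\cN$, the total order $\prec$ and the exponents $r_j,\beta_j\in(0,\infty]$ may be arbitrary. We call the following numbers \emph{defects}:
\begin{align*}
&(D1)\quad\frac1{r_j}-\frac1{\beta_i},&&i\in\cI,\ i\le j,\text{ and }(j\in\cN\text{ or }j\preceq i);\\
&(D2)\quad\frac1{r_j}-\frac12,&&j\in\cN;\\
&(D3)\quad\frac1{r_j}+\frac1{\beta_i}-1,&&i,j\in\cN,\ i\le j,\ i\preceq j;\\
&(D4)\quad\frac1{r_i}+\frac1{r_j}-1,&&i\in\cI,\ j\in\cN,\ i\prec j.
\end{align*}

\begin{proposition}\label{propNec}
For every defect $\delta$ there are non-zero finitely supported sequences $c_L$, $L=2,4,8,\dots$, such that $\norm{c_L}_{\ell^\br}\asymp L^\delta\norm{\check c_L}_Y$.
\end{proposition}
\begin{proof}
Each sequence $c=c_L$ below is supported where all the indices other than the $i$-th and the $j$-th vanish. The other variables then affect neither quasi-norm.

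$(D1)$ Let $c$ be the indicator function of the set where the $i$-th and $j$-th indices are equal and lie in $[1,L]$. Since $i\le j$, we have $\norm{c}_{\ell^\br}=L^{1/r_j}$. If $j\in\cN$, then $|\check c|=\mathbf 1_{[1,L]}(k_i)$. If $j\in\cI$, then $j\preceq i$, so the sum over $k_i$ is taken last. In both cases $\norm{\check c}_Y=L^{1/\beta_i}$.

$(D2)$ Let $\check c=P(u_j)$, where $P$ is the Rudin--Shapiro polynomial with $L$ coefficients $\pm1$. It satisfies $\norm{P}_2=L^{1/2}$ and $\norm{P}_\infty\le(2L)^{1/2}$. As $\norm{P}_2^2\le\norm{P}_\infty^{2-\beta}\norm{P}_\beta^\beta$ for $\beta<2$, we get $\norm{P}_\beta\asymp L^{1/2}$ for every $\beta\in(0,\infty]$. On the other hand, $\norm{c}_{\ell^\br}=L^{1/r_j}$.

For the remaining cases, fix $\psi\in C_c^\infty(-\frac14,\frac14)$ with $\psi\ge0$ and $\psi(0)>0$, and let $K_L(u)=\sum_{n\in\bZ}\psi(n/L)e^{2\pi inu}$. Poisson summation gives $|K_L(u)|\lesssim_NL\la Lu\ra^{-N}$ for $|u|\le1/2$ and every $N$. Taking real parts gives $|K_L(u)|\gtrsim L$ for $|u|\le1/(2L)$. Hence, for every $\beta\in(0,\infty]$ and uniformly in $u$,
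\[
\norm{K_L}_{L^\beta(\bT)}\asymp L^{1-1/\beta},\qquad\norm{(K_L(u-k/L))_{k=1}^L}_{\ell^\beta}\asymp L .
\]

$(D3)$ Let $\check c=K_L(u_i+u_j)$. Then $\norm{c}_{\ell^\br}\asymp L^{1/r_j}$ because $i\le j$, and $\norm{\check c}_Y\asymp L^{1-1/\beta_i}$ because $i\preceq j$.

$(D4)$ Let $\check c=\mathbf 1_{[1,L]}(k_i)K_L(u_j-k_i/L)$. Then $|c|=\mathbf 1_{[1,L]}(k_i)\psi(n_j/L)$, so $\norm{c}_{\ell^\br}\asymp L^{1/r_i+1/r_j}$. Since $i\prec j$, we have $\norm{\check c}_Y\asymp L$.
\end{proof}

Each of these obstructions involves at most two variables. The next result shows that there are no others.

\begin{proposition}\label{propSuf}
Let $c$ be a sequence of polynomial growth.\\
(i) If all defects are non-negative, then $\norm{\check c}_Y\le\norm{c}_{\ell^\br}$.\\
(ii) If all defects are non-positive, then $\norm{c}_{\ell^\br}\le\norm{\check c}_Y$.
\end{proposition}
\begin{proof}
Define $r'$ by $1/r'=\max\{0,1-1/r\}$. None of the following operations increases a mixed quasi-norm:
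\begin{itemize}
\item exchanging two adjacent variables so that the one with the smaller exponent ends up inside (Minkowski's inequality, valid in this form for all positive exponents);
\item raising the exponent of a variable in $\bZ$, or lowering that of a variable in $\bT$;
\item passing, in the innermost variable, from a sequence to its Fourier series or from a function to its Fourier coefficients, while replacing its exponent $r\le2$ by $r'$ (Hausdorff--Young). In the second case we require $r\ge1$.
\end{itemize}
For each $i$, consider the non-empty set $\Gamma_i$ consisting of the numbers
\[
r_l'\quad\text{with }l\in\cN,\ i\le l,\ i\preceq l,
\]
together with $\beta_i$ if $i\in\cI$.

(i) Let $\eta_i=\min\Gamma_i$. We claim that
\begin{align}
&r_j\le\eta_i&&\text{if }i\le j\text{ and }(j\in\cN\text{ or }j\preceq i),\label{eta1}\\
&\eta_i\le r_j'&&\text{if }j\in\cN,\ i\le j,\ i\preceq j,\label{eta2}\\
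&\eta_i\le\beta_i\ \text{ if }i\in\cI,&&\beta_i\le\eta_i\ \text{ if }i\in\cN.\label{eta3}
\end{align}
The inequality \eqref{eta2} and the first half of \eqref{eta3} hold by definition, and the second half comes from $(D3)$. For \eqref{eta1} we compare $r_j$ with each element of $\Gamma_i$. If $i\in\cI$, then $r_j\le\beta_i$ by $(D1)$. Next, let $l\in\cN$ with $i\preceq l$. If $j\in\cN$, then $r_j\le2\le r_l'$ by $(D2)$. If $j\in\cI$, then $j\preceq i\preceq l$, and $r_j\le r_l'$ by $(D4)$. This proves the claim.

Let $c\in\ell^\br$. By $(D2)$, the sequences $c(k,\cdot)$ are bounded in $\ell^2(\bZ^\cN)$. So the Fourier series $c_j$ of $c$ with respect to the variables in $\cN\cap[1,j]$ is defined in the $L^2$ sense. Let $\Theta_j$ be the following quasi-norm of $c_j$: first take the variables $1,\dots,j$ in the order $\prec$, with exponents $\eta_i$; then take the variables $j+1,\dots,2d$ in their natural order, with exponents $r_i$. We have $\Theta_0=\norm{c}_{\ell^\br}$, and $\norm{\check c}_Y\le\Theta_{2d}$ by \eqref{eta3}. It remains to show that $\Theta_j\le\Theta_{j-1}$.

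Suppose $j\in\cI$. Starting from $\Theta_{j-1}$, move the variable $j$ inwards past the variables $i<j$ with $j\prec i$. Then raise its exponent from $r_j$ to $\eta_j$. Both steps are allowed by \eqref{eta1}, and the result is $\Theta_j$.

Suppose $j\in\cN$. By \eqref{eta1} we can move the variable $j$ to the innermost position. There we apply the Hausdorff--Young inequality, for almost every value of the other variables, and the exponent becomes $r_j'$. By \eqref{eta2} we can now move this variable outwards past the variables $i<j$ with $i\prec j$, and then lower its exponent to $\eta_j$. The result is again $\Theta_j$.

(ii) Now $r_j\ge2$ for $j\in\cN$, so $r_j'\in[1,2]$ is the usual conjugate exponent. Let $\eta_i=\max\Gamma_i$. The same verification gives \eqref{eta1}--\eqref{eta3} with all the inequalities between exponents reversed. Assume $\norm{\check c}_Y<\infty$. Then $\check c(k,\cdot)\in L^1(\bT^\cN)$, so the $c_j$ are defined as partial Fourier coefficients of $\check c$. We have $\Theta_{2d}\le\norm{\check c}_Y$. Each step of the passage from $\Theta_{j-1}$ to $\Theta_j$, performed backwards, is now one of the three operations listed above. Hence $\Theta_{j-1}\le\Theta_j$ for all $j$, and (ii) follows.
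\end{proof}

\section{Metaplectic Gabor frames}\label{sec:frames}

Let $\Lambda\subset\rdd$ be a lattice and $g\in\cS(\rd)\setminus\{0\}$. We say that $(\cA,g,\Lambda)$ generates a \textbf{metaplectic Gabor frame} if
\[
\sum_{\lambda\in\Lambda}|W_\cA(f,g)(\lambda)|^2\asymp\norm{f}_2^2,\qquad f\in\cS(\rd).
\]
By density, this agrees with \cite[Definition 6.1]{CG}. For a sequence on $\Lambda$ we put
\[
\norm{a}_{\ell^\bp_m(\Lambda)}=\Big\lVert\sum_{\lambda\in\Lambda}|a_\lambda|\mathbf 1_{\lambda+[-1,1]^{2d}}\Big\rVert_{L^\bp_m}.
\]
On a product of two lattices of $\rd$, this gives the usual space $\ell^{p,q}_m$. For sampled distributions, shift-invertibility is necessary without exceptions.

\begin{theorem}\label{thmFrames}
Let $\bp,\br\in(0,\infty]^{2d}$ and let $m,\mu$ be weights.\\
(i) If $\norm{f}_{M^\br_\mu}\lesssim\norm{W_\cA(f,g)|_\Lambda}_{\ell^\bp_m(\Lambda)}$ for all $f\in\cS(\rd)$, then $W_\cA$ is shift-invertible.\\
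(ii) If $(\cA,g,\Lambda)$ generates a metaplectic Gabor frame, then $W_\cA$ is shift-invertible and
\[
\norm{W_\cA(f,g)|_\Lambda}_{\ell^\bp_m(\Lambda)}\asymp\norm{W_\cA(f,g)}_{L^\bp_m},\qquad f\in\cS'(\rd).
\]
\end{theorem}
\begin{proof}
(i) Suppose that $Ew=0$ for some $w\ne0$. By Dirichlet's approximation theorem, applied to a basis of $\Lambda$, there are integers $\nu_l\to\infty$ such that $e^{2\pi i\nu_lFw\cdot\lambda}\to1$ for every $\lambda\in\Lambda$. Let $f_l=\varphi-\rho(\nu_lw)\varphi$. By \eqref{cov1},
\[
W_\cA(f_l,g)(\lambda)=(1-e^{2\pi i\nu_lFw\cdot\lambda})W_\cA(\varphi,g)(\lambda).
\]
These sequences tend to $0$ in $\ell^\bp_m(\Lambda)$, by \eqref{triangle} and dominated convergence. However, \eqref{CD2} gives $\norm{f_l}_{M^\br_\mu}\gtrsim|\la f_l,\varphi\ra|\to1$, a contradiction.

(ii) Shift-invertibility follows from (i). Let $G=W_\cA(f,g)$. By \cite[Corollary 4.4]{CG}, there is $g_1\in\cS(\rd)$, independent of $f$, such that $G(t)$ equals $|\det E|^{-1/2}V_{g_1}f(E^{-1}t)$ times a fixed chirp. In particular, $G$ is a continuous tempered function. Here $Z=\rdd$, so \eqref{peetre} gives $|G(\lambda)|\lesssim G_N(t)$ for almost every $t\in\lambda+[-1,1]^{2d}$. Lemma \ref{lemMax} then bounds the samples by $\norm{G}_{L^\bp_m}$.

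Conversely, $\{\pi(E^{-1}\lambda)g_1\}_{\lambda\in\Lambda}$ is a Gabor frame. The canonical dual window $\gamma$ of a Gabor frame on a lattice with Schwartz window is a Schwartz function; see \cite{J,GL}, and \cite{FG} for localization results that cover arbitrary lattices. Expanding $f$ by means of $\gamma$, we get
\begin{align*}
|G(t)|&\le\sum_{\lambda\in\Lambda}|G(\lambda)|\,|V_{g_1}\gamma(E^{-1}(t-\lambda))|\\
&\lesssim\sum_{a\in\bZ^{2d}}\la a\ra^{-N}\sum_{\lambda\in\Lambda}|G(\lambda)|\mathbf 1_{\lambda+[-1,1]^{2d}}(t-a)
\end{align*}
for every $N$. We conclude by \eqref{triangle}.
\end{proof}

\section{Characterization of time-frequency spaces}\label{sec:main}

The defects can be read off the matrices $E$ and $F$ without choosing a basis. Recall that $\alpha$ and $\omega$ give the positions of the first and of the last non-zero coordinate.

\begin{definition}\label{defDelta}
For $\cA\in Sp(2d,\bR)$ and $\bp,\br\in(0,\infty]^{2d}$, let $\Delta=\Delta(\cA,\bp,\br)$ be the finite set of the numbers
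\[
\frac1{r_{\omega(z)}}-\frac1{p_{\omega(Ez)}},\qquad\frac1{r_{\omega(w)}}-\frac12,\qquad\frac1{r_{\omega(w)}}+\frac1{p_{\alpha(Fw)}}-1,
\]
and
\[
\frac1{r_{\omega(z)}}+\frac1{r_{\omega(w)}}-1\qquad\text{whenever }\omega(Ez)\le\alpha(Fw).
\]
Here $z$ ranges over $\rdd\setminus\ker E$ and $w$ over $\ker E\setminus\{0\}$. If $E$ is invertible, only the numbers of the first kind occur.
\end{definition}

\begin{theorem}\label{thmMain}
Let $\cA\in Sp(2d,\bR)$, $g\in\cS(\rd)\setminus\{0\}$, $\bp,\br\in(0,\infty]^{2d}$, and let $m,\mu$ be weights.\\
(i) If $\mu\asymp m\circ E$, then \eqref{upper} holds if and only if $\Delta\subset[0,\infty)$.\\
(ii) If $\mu\asymp m\circ E$, then \eqref{lower} holds if and only if $\Delta\subset(-\infty,0]$.\\
(iii) We have $\norm{W_\cA(f,g)}_{L^\bp_m}\asymp\norm{f}_{M^\br_\mu}$ if and only if $\mu\asymp m\circ E$ and $\Delta=\{0\}$.\\
In each case, the estimate holds for all $f\in\cS'(\rd)$ as soon as it holds for all $f\in\cS(\rd)$.
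\end{theorem}
\begin{proof}
Fix an adapted basis and consider the corresponding defects. By \eqref{maxrule}, every defect belongs to $\Delta$: take $z=b_i+b_j$ for $(D1)$, $w=b_j$ for $(D2)$, $w=b_i+b_j$ for $(D3)$, and $z=b_i$, $w=b_j$ for $(D4)$.

Conversely, we show that every element of $\Delta$ is a defect or a sum of two defects. Given $z\notin\ker E$, let $j=\omega(z)$ and let $i$ be the index with $h(b_i)=h(z)$. By \eqref{maxrule}, we have $i\in\cI$, $i\le j$ and $h(b_j)\le h(b_i)$. So the number of the first kind is of type $(D1)$. Given $w\in\ker E\setminus\{0\}$, the same choice yields $i,j\in\cN$ with $i\le j$ and $\sigma(i)\le\sigma(j)$. So the numbers of the second and third kind are of type $(D2)$ and $(D3)$. For the last kind, put $i=\omega(z)$ and $j=\omega(w)\in\cN$. If $i\in\cI$, then
\[
\sigma(i)\le\omega(Ez)\le\alpha(Fw)\le\sigma(j),
\]
and the number is of type $(D4)$. If $i\in\cN$, it is a sum of two defects of type $(D2)$.

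Thus the sign conditions on $\Delta$ are equivalent to the same conditions on the defects.

In (i) and (ii) we may take $\mu=m\circ E$. Then $\mu(\lambda_{k,n})=m(\tau_k)$, so multiplying a sequence by $m(\tau_k)$ turns $\norm{c}_{\ell^\br_\mu}$ and $\norm{\check c}_{Y_m}$ into the corresponding unweighted quasi-norms. If the sign condition holds, Proposition \ref{propSuf} and Theorem \ref{thmDisc}(i) give the estimate on $\cS'(\rd)$. If some defect has the wrong sign, Proposition \ref{propNec} and Theorem \ref{thmDisc}(ii) show that the estimate fails on $\cS(\rd)$.

For (iii), it remains to see that the equivalence forces $\mu\asymp m\circ E$. We have $\la t\ra^{-\kappa}m(Ez)\lesssim m(t+Ez)\lesssim\la t\ra^\kappa m(Ez)$, and $W_\cA(\varphi,g)$ is a non-zero Schwartz function. So \eqref{cov1} gives $\norm{W_\cA(\rho(z)\varphi,g)}_{L^\bp_m}\asymp m(Ez)$. In the same way, $\norm{\rho(z)\varphi}_{M^\br_\mu}\asymp\mu(z)$.
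\end{proof}

For the classical spaces, part (iii) reduces to a short list.

\begin{theorem}\label{thmClass}
Let $\cA\in Sp(2d,\bR)$, $g\in\cS(\rd)\setminus\{0\}$, $0<p,q,r,s\le\infty$, and let $m,\mu$ be weights. Then
\[
f\in M^{r,s}_\mu(\rd)\quad\Longleftrightarrow\quad W_\cA(f,g)\in L^{p,q}_m(\rdd),
\]
with equivalence of quasi-norms, if and only if $\mu\asymp m\circ E_\cA$ and at least one of the following conditions holds:\\
(a) $(r,s)=(p,q)$, $E_\cA$ is invertible, and either $p=q$ or $A_{21}=0$;\\
(b) $p=q=r=s=2$;\\
(c) $p=r=2$, $q=s$, $A_{21}=0$, $A_{23}$ is invertible and $\rank(A_{22}\ A_{24})=d$;\\
(d) $p=r=s=2$ and $A_{21}=A_{23}=0$;\\
(e) $q=r=s=2$ and $A_{22}=A_{24}=0$.
\end{theorem}
\begin{proof}
By Theorem \ref{thmMain} and its proof, we have to decide when all the defects vanish. Looking first at those with $i=j$, we see that this amounts to the following conditions:
\begin{itemize}
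\item[(V1)] $r_j=p_{\sigma(j)}$ for all $j$, and $r_j=2$ for $j\in\cN$;
\item[(V2)] $r_i=r_j$ if $i,j\in\cI$, $i<j$ and $\sigma(j)<\sigma(i)$;
\item[(V3)] $r_i=2$ if $i\in\cI$ and some $j\in\cN$ satisfies $i<j$ or $\sigma(i)\le\sigma(j)$.
\end{itemize}
Under (V1) and (V3), the conclusion of (V2) also holds when $i$ or $j$ lies in $\cN$, since then $r_i=r_j=2$.

We use three subspaces. By \eqref{maxrule},
\begin{align*}
X&:=\rd\times\{0\}=\spn\{b_j:j\le d\},\\
K&:=\ker(A_{21}\ A_{23})=\spn\{b_j:j\in\cN\text{ or }\sigma(j)\le d\},\\
K_0&:=\{w\in\ker E:Fw\in\{0\}\times\rd\}=\spn\{b_j:j\in\cN,\ \sigma(j)>d\}.
\end{align*}
Lemma \ref{lemPerp} gives
\begin{equation}\label{dimK}
\dim K_0=d-\rank(A_{22}\ A_{24}).
\end{equation}

\emph{Case $p=q$.} Condition (V1) forces $r=s=p$. Given this, (V1)--(V3) hold if and only if $\cN=\emptyset$ or $p=2$. This is (a) or (b).

\emph{Case $p\ne q$, $r\ne s$.} Assume (V1)--(V3). Then $\{r,s\}=\{p,q\}$. If $(r,s)=(q,p)$, then $\sigma(2d)\le d<\sigma(1)$, and the extended form of (V2) gives $r=s$, a contradiction. Hence $(r,s)=(p,q)$. If some $j>d$ belonged to $\cN$, we would have $s=2$, and also $r=r_1=2$ by (V1) or (V3), again a contradiction. Therefore
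\begin{equation}\label{blocks}
\cN\subset\{1,\dots,d\},\qquad\text{and}\qquad j\le d\iff\sigma(j)\le d .
\end{equation}
Moreover, $\cN=\emptyset$ or $p=2$. Conversely, these properties and $(r,s)=(p,q)$ imply (V1)--(V3).

Now \eqref{blocks} says precisely that $K=X$ and $K_0=\{0\}$. The equality $K=X$ means that $A_{21}=0$ and $A_{23}$ is invertible. If $\cN=\emptyset$, that is, if $E$ is invertible, \eqref{blocks} thus reduces to $A_{21}=0$, and we get (a). If $p=2$, we get (c) by \eqref{dimK}.

\emph{Case $p\ne q$, $r=s$.} By (V1), either $r=p$ and $\sigma\le d$ everywhere, or $r=q$ and $\sigma>d$ everywhere. In both situations $\sigma$ is not injective, so $\cN\ne\emptyset$ and $r=2$. Conversely, for $r=2$ either situation implies (V1)--(V3).

Recall that the second block row of $\cA$ has rank $d$. The condition $\sigma\le d$ means that $K=\rdd$ and $K_0=\{0\}$. By \eqref{dimK} this is equivalent to $A_{21}=A_{23}=0$, which gives (d). The condition $\sigma>d$ means that $K=K_0$. Since $K_0\subset K$ and $\dim K_0\le d\le\dim K$, this is equivalent to $A_{22}=A_{24}=0$, which gives (e).

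Finally, each of (c), (d), (e) implies (b) when $p=q$. This concludes the proof.
\end{proof}

\begin{example}
Let $W_\cA(f,g)(x,\xi)=\hat f(x)\overline{g(x-\xi)}$. This is a metaplectic Wigner distribution, being a partial Fourier transform of $f\otimes\bar g$ followed by a linear change of variables. Here $E_\cA(x,\xi)=(\xi,\xi)$ and $A_{22}=-I$. So $E_\cA$ has rank $d$, yet (c) applies:
\[
\norm{W_\cA(f,g)}_{L^{2,q}_m}\asymp\norm{f}_{M^{2,q}_m}
\]
for $0<q\le\infty$ and every weight that depends only on $\xi$. In this example the equivalence can be checked by Plancherel's theorem. It is the classical description of $M^{2,q}$ as the Fourier image of $W(L^2,L^q)$. The Rihaczek distribution and the conjugate Rihaczek distribution are examples of (d) and (e), respectively.
\end{example}

We turn to Wiener amalgam spaces. Let $\widetilde L^{p,q}_m$ be defined by taking first the $L^p$ norm in $\xi$ and then the $L^q$ norm in $x$, and let $\norm{f}_{W^{r,s}_\mu}=\norm{V_\varphi f}_{\widetilde L^{r,s}_\mu}$. For $\mu(x,\xi)=m_2(x)m_1(\xi)$, this is the quasi-norm of $W(\mathscr FL^r_{m_1},L^s_{m_2})$.

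\begin{corollary}
Theorem \ref{thmClass} holds for $\widetilde L^{p,q}_m$ and $W^{r,s}_\mu$, provided that $A_{21},A_{22},A_{23},A_{24}$ are replaced in (a)--(e) by $A_{13},A_{12},A_{11},A_{14}$, respectively.
\end{corollary}
\begin{proof}
Let $\Pi(x,\xi)=(\xi,x)$ and $J(x,\xi)=(\xi,-x)$. The formula $W_{\cA'}(\hat f,g)=W_\cA(f,g)\circ\Pi$ defines a metaplectic Wigner distribution with
\[
E_{\cA'}=\Pi EJ^{-1}=\begin{pmatrix}A_{23}&-A_{21}\\A_{13}&-A_{11}\end{pmatrix},\qquad\cE_{\cA'}=\Pi\cE .
\]
Since $|V_\varphi\hat f|=|V_\varphi f|\circ J^{-1}$, it suffices to apply Theorem \ref{thmClass} to $\cA'$ with the weights $m\circ\Pi$ and $\mu\circ J^{-1}$.
\end{proof}

\begin{corollary}\label{corFrames}
Let $(\cA,g,\Lambda)$ generate a metaplectic Gabor frame, with $g\in\cS(\rd)$. Then
\[
\norm{W_\cA(f,g)|_\Lambda}_{\ell^{p,q}_m(\Lambda)}\asymp\norm{f}_{M^{r,s}_\mu}
\]
if and only if $(r,s)=(p,q)$, $\mu\asymp m\circ E_\cA$, and either $p=q$ or $A_{21}=0$.
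\end{corollary}
\begin{proof}
Combine Theorems \ref{thmFrames} and \ref{thmClass}. The matrix $E$ is invertible, and so is $\cE$ by Lemma \ref{lemPerp}. Hence (d) and (e) cannot occur, while (b) and (c) imply (a).
\end{proof}

The condition $A_{21}=0$ does not appear in \cite[Theorem 7.3]{CG}. Corollary \ref{corFrames} shows that, with the usual mixed norm on $\Lambda$, it has to be added there when $p\ne q$.

We conclude with two explicit instances of the one-sided estimates.

\begin{corollary}\label{corSI}
Let $W_\cA$ be shift-invertible and $\mu=m\circ E_\cA$. The inequality $\norm{W_\cA(f,g)}_{L^{p,q}_m}\lesssim\norm{f}_{M^{r,s}_\mu}$ holds if and only if
\[
\begin{cases}
r\le p,\ s\le q&\text{when }A_{21}=0,\\
r\le p,\ r\le q,\ s\le p,\ s\le q&\text{when }0<\rank A_{21}<d,\\
r\le q,\ s\le p,\ s\le q&\text{when }\rank A_{21}=d.
\end{cases}
\]
The converse inequality holds if and only if the reversed relations between the exponents hold.

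A metaplectic operator $\hat S$ on $L^2(\rd)$ is bounded from $M^{r,s}_{m\circ S}$ to $M^{p,q}_m$ exactly under the displayed conditions, with $A_{21}$ replaced by the lower left block of $S$.
\end{corollary}
\begin{proof}
Both $X=\rd\times\{0\}$ and $K=E^{-1}X$ have dimension $d$, and $\dim(X\cap K)=d-\rank A_{21}$. The set $\Delta$ always contains $1/s-1/q$, because $X\cup K\ne\rdd$. Its other elements are $1/r-1/p$ if $X\cap K\ne\{0\}$, and $1/r-1/q$, $1/s-1/p$ if $X\ne K$. Now apply Theorem \ref{thmMain}. For the last assertion, take $W_\cA(f,g)=V_g(\hat Sf)$, for which $E=S$.
\end{proof}

\begin{corollary}
Suppose that $W_\cA$ is not shift-invertible, and let $\mu=m\circ E_\cA$. Then $\norm{W_\cA(f,g)}_{L^p_m}\lesssim\norm{f}_{M^r_\mu}$ if and only if $\frac1r\ge\max\{\frac1p,1-\frac1p\}$. The converse inequality holds if and only if $\frac1r\le\min\{\frac1p,1-\frac1p\}$.
\end{corollary}
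\begin{proof}
We have $E\ne0$, because the range of $z\mapsto(Ez,Fz)$ is a symplectic subspace. So $\Delta$ contains $1/r-1/p$ and $1/r+1/p-1$, and its other elements are positive multiples of their sum.
\end{proof}

\begin{remark}
The one-sided estimates are characterized for $\mu\asymp m\circ E_\cA$, the only choice compatible with an equivalence. For unrelated weights, Theorem \ref{thmDisc} still leads to a two-weight inequality for Fourier series, but we give no explicit criterion for its validity.
\end{remark}

\appendix
\section{Windows}

\begin{proof}[Proof of Lemma \ref{lemDual}]
Let $\Lambda^\circ$ be the adjoint lattice, so that $(\varepsilon\Lambda)^\circ=\varepsilon^{-1}\Lambda^\circ$. By Janssen's representation \cite{J,GK}, the frame operator $S$ of $\{\pi(\lambda)\varphi\}_{\lambda\in\varepsilon\Lambda}$ is a positive multiple of
\[
I+\sum_{\nu\in\varepsilon^{-1}\Lambda^\circ\setminus\{0\}}V_\varphi\varphi(\nu)\pi(\nu).
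\]
For small $\varepsilon$ we have $\sum_{\nu\ne0}|V_\varphi\varphi(\nu)|e^{|\nu|}<1$. The Neumann series then expresses $S^{-1}$ as a sum of time-frequency shifts with exponentially decaying coefficients. So $\gamma=S^{-1}\varphi$ is a Schwartz function. The expansions in (i) hold in $\cS(\rd)$ and, by duality, in $\cS'(\rd)$.

For (ii), apply (i) to the lattice $\varepsilon^{-1}\Lambda^\circ$. By the Wexler--Raz relations \cite{GK}, $\varphi$ and a multiple of its dual window are biorthogonal on the adjoint lattice $\varepsilon\Lambda$.
\end{proof}

The estimates of Section \ref{sec:main} for $\norm{W_\cA(f,g)}_{L^\bp_m}$, regarded as inequalities on $\cS(\rd)$, are governed by the same conditions for a larger class of windows. Here $\theta$ and $\kappa$ are associated with $\bp$ and $m$ as in Section \ref{sec:prel}.

\begin{proposition}
Let $v(z)=\la z\ra^\kappa$ and $g\in M^{\theta,\theta}_v(\rd)\setminus\{0\}$. Then $\norm{W_\cA(f,g)}_{L^\bp_m}\asymp\norm{W_\cA(f,\varphi)}_{L^\bp_m}$ for $f\in\cS(\rd)$.
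\end{proposition}
\begin{proof}
Fix $f$ and put $\Theta(\gamma)=\norm{W_\cA(f,\gamma)}^\theta_{L^\bp_m}$ for $\gamma\in L^2(\rd)$. This functional is subadditive on series that converge in $L^2$, and $\Theta(\pi(z)\gamma)\lesssim v(z)^\theta\Theta(\gamma)$ by \eqref{cov2}. By Lemma \ref{lemDual} and \eqref{CD2}, we can write $g=\sum_\lambda a_\lambda\pi(\lambda)\varphi$ with $\sum_\lambda|a_\lambda v(\lambda)|^\theta<\infty$. Hence $\Theta(g)\lesssim\Theta(\varphi)$.

The same expansion shows that $|vV_gg|^\theta$ and $|vV_g\varphi|^\theta$ are summable over every lattice. For an integer $n\ge1$, Janssen's representation gives
\[
n^{-2d}\sum_{\lambda\in n^{-1}\bZ^{2d}}V_g\varphi(\lambda)\pi(\lambda)g=\norm{g}_2^2\,\varphi+\sum_{\nu\in n\bZ^{2d}\setminus\{0\}}V_gg(\nu)\pi(\nu)\varphi .
\]
For a large $n$, independent of $f$, this implies $\Theta(\varphi)\le C\Theta(g)+\frac12\Theta(\varphi)$. Since $\Theta(\varphi)$ is finite, the claim follows.
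\end{proof}

Some condition on the window is needed. For $g=\delta_0$ we have $|V_gf(x,\xi)|=|f(x)|$, so that $\norm{V_gf}_{L^{2,\infty}}=\norm{f}_{M^{2,2}}$. This case is not in the list of Theorem \ref{thmClass}.

\end{document}
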